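\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title{Chaos at every pulsation frequency for spherical stars orbiting black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spherical test body that pulsates near a black hole can move chaotically. This has been found for particular metrics, sinusoidal pulsations and generic frequencies, and has been conjectured to occur for any ambient matter. We prove the conjecture for analytic, asymptotically flat, static spherical black holes that obey the null energy condition and have a single marginally stable circular orbit. Unless the spacetime is Schwarzschild, a pulsation of \emph{any} period and \emph{any} waveform produces homoclinic chaos at all sufficiently small amplitudes, near all but a discrete set of the homoclinic geodesics. The proof continues Melnikov's integral in the orbital energy, through the marginally bound orbit and up to the photon sphere, where its vanishing would contradict the energy condition. For metrics that are only smooth, and with no energy condition, we show that at most two orbits of a homoclinic family can cross matter and fail to be chaotic at generic frequencies. The method also covers equatorial motion around rotating black holes. In particular, at hexadecapole order it gives chaos at every frequency in the vacuum Kerr spacetime, for every subextremal spin.
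\end{abstract}

\maketitle

\section{Introduction}

The splitting of a separatrix is one of the main routes from regular to chaotic motion in celestial mechanics and galactic dynamics \cite{LL,Contopoulos}. Black holes provide separatrices naturally, since their bound unstable circular orbits have homoclinic loops. Melnikov's method has been applied to these loops under perturbations by gravitational waves \cite{BC,LV} and by disks or rings \cite{PS}. Contour integration has been used to verify its hypotheses for explicit perturbations of the metric \cite{Xue}.

The perturbation may also come from the orbiting body. Spin can make its motion chaotic \cite{SM}, and tidally induced quadrupoles destroy the integrability of Kerr geodesics \cite{Ramond}. Periodic changes of shape lead to chaos in Newtonian gravity \cite{VM} and in Schwarzschild spacetime \cite{MRV}.

A radially pulsating star keeps its spherical shape, and its quadrupole couples only to the Ricci tensor. Rodrigues, Mosna and Vieira \cite{RMV} found chaos for such a body around two charged black holes. Amancio, Mosna and Vieira \cite{AMV1} found it for a black hole inside a Hernquist halo, and argued that any ambient matter should have the same effect. Both works evaluate Melnikov's integral numerically, for a sinusoidal pulsation and selected parameter values. Recently, Amancio, Mosna and Vieira \cite{AMV2} gave the force on a sphere in covariant form and showed that its hexadecapole couples to the vacuum curvature. They obtained chaos in Schwarzschild spacetime for generic driving frequencies.

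Two questions remain open. The first is whether arbitrary matter really leads to chaos. The second is whether a \emph{given} star, whose period is not ours to choose, has chaotic orbits. The Melnikov amplitudes computed in \cite{RMV,AMV1} oscillate with the frequency and vanish at certain values of it. Thus no positivity argument on a single orbit can answer the second question, and analyticity in the frequency cannot either.

In this paper we answer both questions for a large class of metrics of the form
\begin{equation}
ds^2=-f(r)\,dt^2+g(r)\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2).
\label{metric}
\end{equation}
We fix the frequency and vary the orbit. If Melnikov's integral vanished along the whole homoclinic family, the matter would have zero averaged null energy along the light ray that spirals out of the photon sphere. Under the null energy condition this forces vacuum (Theorem~\ref{main}). The class includes the metric of \cite{AMV1} for all admissible halo parameters, as well as dilute Hernquist and Navarro--Frenk--White Einstein clusters. Theorem~\ref{smooth} treats metrics that are only smooth, and Theorem~\ref{rot} treats rotating black holes with and without matter. We use the signature $(-+++)$ and set $G=c=1$.

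Section~\ref{dixon} casts the equations of motion in Hamiltonian form and states our assumptions. Section~\ref{point} describes the point-particle separatrices, and Sec.~\ref{chaos} proves the theorems. We discuss their physical meaning in Sec.~\ref{astro} and conclude in Sec.~\ref{concl}. The Appendix checks the hypotheses for explicit spacetimes.

\section{Dixon's Formalism for Pulsating Spheres}
\label{dixon}

In Dixon's theory \cite{Dixon}, a test body has momentum $p_\mu=mu_\mu$, with $u^\mu u_\mu=-1$, and its center of mass moves with velocity $v^\mu$. A motion with zero spin obeys
\begin{equation}
\frac{Dp_\mu}{d\tau}=F_\mu,\qquad 2p^{[\mu}v^{\nu]}+N^{\mu\nu}=0 .
\label{mpd}
\end{equation}
At each multipole order, the force and torque are determined by \cite{Dixon,Harte,HR}
\begin{equation}
F_\mu\xi^\mu+\tfrac12N^{\mu\nu}\nabla_\mu\xi_\nu=-J\cdot\mathcal L_\xi X ,
\label{genforce}
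\end{equation}
for every vector field $\xi$ with $\nabla_{(\mu}\xi_{\nu)}=0$ at the center of mass. Here $J$ is the multipole moment, $X$ is a tensor built from the curvature, and the dot is the full contraction. At quadrupole order $X_{\alpha\beta\gamma\delta}=R_{\alpha\beta\gamma\delta}/6$.

\subsection{Hamiltonian of a spherical body}

Following \cite{AMV1,AMV2}, we call the body spherical if its moments are $O(3)$ invariant in the space orthogonal to $u^\mu$. They are then built from $g^{\mu\nu}$, $u^\mu$ and scalars that are prescribed functions of $\tau$. Define the phase-space function $U(x,p,\tau)=J\cdot X$ and put $w^\mu=\partial U/\partial p_\mu$. Since $U$ is homogeneous of degree zero in $p$, we have $w^\mu p_\mu=0$.

Because $\mathcal L_\xi g_{\mu\nu}$ vanishes at the center of mass, covariance shows that $J\cdot\mathcal L_\xi X$ is the derivative of $U$ along the lift of $\xi$ to phase space:
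\begin{equation}
J\cdot\mathcal L_\xi X=\xi^\mu\nabla_\mu U-w^\mu p^\nu\nabla_\mu\xi_\nu .
\end{equation}
In $\nabla_\mu U$ the momentum is parallel transported. Hence $F_\mu=-\nabla_\mu U$ and $N^{\mu\nu}=2w^{[\mu}p^{\nu]}$. With the normalization $u_\mu v^\mu=-1$ \cite{ER}, the second of Eqs.~(\ref{mpd}) becomes $v^\mu=u^\mu+w^\mu$. Equations~(\ref{mpd}) are therefore Hamilton's equations for
\begin{equation}
H=-\sqrt{-g^{\mu\nu}p_\mu p_\nu}+U(x,p,\tau).
\label{ham}
\end{equation}
Curvature-dependent mass terms of this kind are familiar from the theory of spinning bodies \cite{Vines}. The parameter $\tau$ differs from proper time only at second order in the moments, so Eq.~(\ref{ham}) generates the first-order systems studied in \cite{RMV,AMV1,AMV2}.

A spherical quadrupole has a mass component $j_m=J^{0101}$ and a stress component $j_s=J^{1212}$. In the rest frame, $\sum_iR_{0i0i}=R_{00}$ and $\sum_{i<j}R_{ijij}=R_{00}+R/2$. Therefore
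\begin{equation}
U=\tfrac23(j_m+j_s)R_{\mu\nu}u^\mu u^\nu+\tfrac13j_sR .
\label{Uquad}
\end{equation}
This reproduces the torque and force in Eqs.~(42) and (43) of \cite{AMV2}.

In vacuum Eq.~(\ref{Uquad}) vanishes, and so does the spherical octupole. The leading term is the hexadecapole, described by two scalars $J_m$ and $J_s$ \cite{AMV2}. By Eq.~(46) of that work, $U$ then consists of terms quadratic in the curvature and terms with two spatial derivatives of the curvature. The only $O(3)$ invariant of the second kind is $\nabla_i\nabla_jR_{0i0j}$, which vanishes by the Bianchi identity. Thus
\begin{equation}
U=c_E\,\mathcal E_{\mu\nu}\mathcal E^{\mu\nu}+c_B\,\mathcal B_{\mu\nu}\mathcal B^{\mu\nu},
\label{Uhex}
\end{equation}
where $\mathcal E$ and $\mathcal B$ are the electric and magnetic parts of the Weyl tensor relative to $u^\mu$. The coefficients are linear in $J_m$ and $J_s$. The radial force in Eq.~(59) of \cite{AMV2} fixes $c_E=(8J_m-21J_s)/135$; we shall not need the value of $c_B$. We use Eq.~(\ref{Uquad}) everywhere except in Theorem~\ref{rot}(b).

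\subsection{Black holes with ambient matter}

A circular geodesic of the metric (\ref{metric}) has specific energy $e$ and specific angular momentum $\ell$. We use instead $z=1/e^2$ and $b=\ell/e$, which stay finite at the photon sphere. For the circular orbit of radius $r$,
\begin{equation}
z(r)=\frac{2f-rf'}{2f^2},\qquad b^2(r)=\frac{r^3f'}{2f^2},\qquad (b^2)'=-r^2z' .
\label{circ}
\end{equation}
A prime always means $\partial_r$. For a fixed angle $0<\alpha<\pi/2$, which may be arbitrarily small, let $\Sigma(\bar r)$ be the complex sector $|\arg(r-\bar r)|\le\alpha$. Theorem~\ref{main} assumes the following.

\begin{itemize}
\item[(H1)] The functions $f$ and $g$ are positive and real analytic outside the horizon. They extend holomorphically to some sector $\Sigma(\bar r)$, where they tend to $1$ as $|r|\to\infty$.
\item[(H2)] The circular orbits are arranged as in Schwarzschild spacetime. That is, there are radii $r_{ph}<r_{isco}$ outside the horizon such that $z(r_{ph})=0$, $z'>0$ on $[r_{ph},r_{isco})$, $z'<0$ on $(r_{isco},\infty)$, and $f'>0$ on $[r_{ph},\infty)$.
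\item[(H3)] The density $\rho$ and the radial and tangential pressures obey the null energy condition, $\rho+P_r\ge0$ and $\rho+P_t\ge0$, for $r\ge r_{ph}$.
\end{itemize}

No equation of state is imposed, and the total mass need not be finite. The main example is the Hernquist metric of \cite{KZ}, which is the one used in \cite{AMV1}:
\begin{equation}
f=\Big(1-\frac{r_0}{r}\Big)\Big(1-\frac{2M}{r+a}\Big),\qquad
\frac1g=\Big(1-\frac{r_0}{r}\Big)\Big(1-\frac{2Mr}{(r+a)^2}\Big).
\label{KZ}
\end{equation}
The Appendix shows that it satisfies (H1)--(H3) for all $r_0>0$ and $a>2M>0$. It does the same for the exact solution of \cite{Cardoso} when $a+r_0>32M/9$.

\subsection{Periodic pulsations}

We let the scalar moments be $\epsilon$ times arbitrary smooth real functions of $\tau$ with a common period $2\pi/\Omega$. Then
\begin{equation}
U=\epsilon\sum_{n\in\mathbb Z}U_n(x,p)\,e^{in\Omega\tau}.
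\label{fourier}
\end{equation}
The pulsation is called sinusoidal if only $n=0,\pm1$ occur. The model of \cite{AMV1} is $j_m=\epsilon(1+\sin\Omega\tau)$, $j_s=0$.

\section{Point-particle separatrices}
\label{point}

To include rotation, consider any stationary axisymmetric metric that is invariant under $(t,\phi)\to(-t,-\phi)$ and under reflection in the equatorial plane. The Hamiltonian (\ref{ham}) conserves $E=-p_t$ and $L=p_\phi$ and preserves equatorial motion. For fixed $E$ and $L$ we obtain a periodically driven system in the $(r,p_r)$ plane.

At $\epsilon=0$ the mass is constant. With $z=m^2/E^2$, $b=L/E$ and $\sigma=\tau/\sqrt z$, the radial equation is
\begin{equation}
\Big(\frac{dr}{d\sigma}\Big)^2=Q,\qquad Q=g^{rr}\left(-g^{tt}+2b\,g^{t\phi}-b^2g^{\phi\phi}-z\right).
\label{Q}
\end{equation}
It remains regular at $z=0$, where it describes light rays.

We label the unstable circular orbits by $z$, and we require their radius $r_{un}(z)$ and impact parameter $b(z)$ to be analytic on an interval $[0,z_*)$ with $z_*>1$. Setting $b=b(z)$ in Eq.~(\ref{Q}) gives a function $Q(r,z)$, of which we need two properties.
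\begin{itemize}
\item[(S1)] At $r=r_{un}(z)$ we have $Q=Q'=0$ and $Q''>0$.
\item[(S2)] For $0\le z\le1$, $Q>0$ on $(r_{un},\infty)$. For $1<z<z_*$, $Q$ has exactly one zero $r_m(z)$ in $(r_{un},\infty)$, and it is simple.
\end{itemize}
The orbits with $z>1$ are homoclinic, with turning point $r_m$. Those with $z\le1$ spiral out to infinity. The orbit with $z=1$ is marginally bound, and the one with $z=0$ is the light ray that leaves the photon orbit $r_{ph}=r_{un}(0)$.

For the metric (\ref{metric}), these properties follow from (H1) and (H2). By Cauchy's estimates $rf'\to0$, so $z(r)$ decreases to $1$ at infinity and $z_*=z(r_{isco})>1$. The function $z(r)$ has an analytic inverse $r_{un}(z)$ on $[0,z_*)$. Writing $s=r_{un}$, we have $Q=D(r;s)/g$, with
\begin{equation}
D(r;s)=\frac1{f(r)}-z(s)-\frac{b^2(s)}{r^2},\qquad
D'=\frac{2}{r^3}\left[b^2(s)-b^2(r)\right].
\label{D}
\end{equation}
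At $r=s$ we find $D=D'=0$ and $D''=2z'(s)/s>0$, which is (S1). By Eq.~(\ref{circ}), $b^2(r)$ decreases up to $r_{isco}$ and increases afterwards. So for $r>s$ the derivative $D'$ is at first positive and vanishes at most once, becoming negative. Since $D\to1-z(s)$ at infinity, (S2) follows.

\section{Homoclinic Chaos}
\label{chaos}

\subsection{Melnikov's integral}

Take a homoclinic orbit with $\tau=0$ at $r_m$. Write $H=H_0+\epsilon H_1$. Melnikov's function is
\begin{equation}
\mathcal M(\tau_0)=\int_{-\infty}^\infty\{H_0,H_1\}\big(r(\tau),p_r(\tau),\tau+\tau_0\big)\,d\tau
=-\sum_ne^{in\Omega\tau_0}\int_{-\infty}^\infty e^{in\Omega\tau}\,\frac{dU_n}{d\tau}\,d\tau .
\label{mel}
\end{equation}
We use two standard results about the stroboscopic map.

First, the saddle persists for small $\epsilon$, and the signed distance between its stable and unstable manifolds is proportional to $\epsilon\mathcal M+O(\epsilon^2)$. A simple zero of $\mathcal M$ gives a transverse intersection and hence a Smale horseshoe \cite{GH}.

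Second, Burns and Weiss \cite{BW} proved that a topological crossing of these manifolds, with any order of contact, implies positive topological entropy. They also showed that an area-preserving perturbation of a homoclinic connection has positive entropy unless it preserves the connection.

The $n=0$ term of Eq.~(\ref{mel}) vanishes. If any other term is nonzero, $\mathcal M$ takes both signs and the manifolds cross. We say that the orbit \emph{becomes chaotic} if there is $\epsilon_0>0$ such that, for $0<|\epsilon|<\epsilon_0$, its manifolds cross and the stroboscopic map has positive topological entropy. One nonzero Fourier coefficient of $\mathcal M$ is enough for this. For a sinusoidal pulsation the zeros of $\mathcal M$ are then simple, and there is a hyperbolic horseshoe.

Fix a harmonic $n\ge1$ and put $\omega=n\Omega\sqrt z$. Along the separatrices we shall have $U_n=z^{-l}W(r,z)$ for an integer $l$, with $W$ regular at $z=0$. For the quadrupole (\ref{Uquad}), $l=1$ and
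\begin{equation}
W=\tfrac23(\hat\jmath_m+\hat\jmath_s)R^{\mu\nu}k_\mu k_\nu+\tfrac13z\,\hat\jmath_sR,\qquad k_\mu=p_\mu/E .
\label{W}
\end{equation}
A hat denotes the $n$th Fourier coefficient divided by $\epsilon$. The $n$th coefficient of $\mathcal M$ is $-z^{-l}K(z)$, where
\begin{equation}
K(z)=\int_{-\infty}^{\infty}e^{i\omega\sigma}\,\frac{dW}{d\sigma}\,d\sigma ,\qquad 1<z<z_* .
\label{K}
\end{equation}

Our last requirement concerns regularity and decay.
\begin{itemize}
\item[(S3)] $Q-(1-z)$ and $W$ are polynomials in $z$ and $b$. Their coefficients are analytic in $r$ on the range of the orbits and holomorphic in a sector $\Sigma(\bar r)$. In the sector, the coefficients of $Q-(1-z)$ tend to zero and those of $W$ are $O(|r|^{-2})$.
\end{itemize}
After narrowing the sector, Cauchy's estimates also give $Q'\to0$ and $W'=O(|r|^{-3})$. For the metric (\ref{metric}), (S3) follows from (H1). Indeed, the same estimates give $f',g'=O(|r|^{-1})$ and $f''=O(|r|^{-2})$, so the curvature is $O(|r|^{-2})$.

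\subsection{From the homoclinic orbits to the photon sphere}

The integral (\ref{K}) cannot be continued directly to $z<1$, because the turning point runs to infinity as $z\downarrow1$. The next result gets around this obstruction.

\begin{proposition}
Assume {\rm(S1)--(S3)} and fix any value of $n\Omega>0$. If the zeros of $K$ accumulate at a point of $(1,z_*)$, then
\begin{equation}
W(r_{ph},0)=0\qquad\text{and}\qquad\int_{r_{ph}}^\infty\frac{W(r,0)}{\sqrt{Q(r,0)}}\,dr=0 .
\label{null}
\end{equation}
\end{proposition}

We shall study an oscillator of frequency $\omega$ driven by $W$. If $K\equiv0$, its response is holomorphic in $z$ across $z=1$, which limits its growth at complex $r$. A free oscillation at infinity would exceed this limit on slowly escaping orbits. So no free oscillation is emitted, and this property can be continued to $z=0$.

\begin{proof}
\emph{Step 1: the oscillator.} On the outgoing leg of a separatrix consider $\psi_{\sigma\sigma}+\omega^2\psi=W$, that is,
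\begin{equation}
Q\psi''+\tfrac12Q'\psi'+n^2\Omega^2z\,\psi=W .
\label{ode}
\end{equation}
By (S1), $Q=\lambda^2(r-r_{un})^2[1+O(r-r_{un})]$ with $\lambda>0$. Hence a suitable multiple $\eta=(r-r_{un})[1+O(r-r_{un})]$ of $e^{\lambda\sigma}$ is a local coordinate, holomorphic in $(r,z)$. Expanding $W=\sum_{k\ge0}W_k\eta^k$, we define
\begin{equation}
\psi=\sum_{k\ge0}\frac{W_k\,\eta^k}{k^2\lambda^2+\omega^2}.
\label{psi}
\end{equation}
For complex $z$ near any point of $(0,z_*)$, the real parts of the denominators have a positive lower bound. So $\psi$ is a solution of Eq.~(\ref{ode}) that is holomorphic in $(r,z)$ at $r_{un}$, and it is the only one. We continue it along the real $r$ axis. The functions
\begin{equation}
\Phi_\pm=e^{\pm i\omega\sigma}\left(W-\omega^2\psi\mp i\omega\sqrt Q\,\psi'\right)
\quad\text{satisfy}\quad
\Phi_\pm'=e^{\pm i\omega\sigma}\,W' ,
\label{Phi}
\end{equation}
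by Eq.~(\ref{ode}). For real $z$ they tend to zero as $r\downarrow r_{un}$.

Let $z>1$ and put $\sigma=0$ at the turning point. Since $r(\sigma)$ is even, Eq.~(\ref{Phi}) gives
\begin{equation}
K=(\Phi_+-\Phi_-)\big|_{\sigma=0}=-2i\omega\,\psi_\sigma\big|_{\sigma=0}.
\end{equation}
In particular $K$ is analytic in $z$. By hypothesis it therefore vanishes in a complex neighborhood of $(1,z_*)$. Then $\psi$ is even in $\sigma$, by uniqueness for the oscillator equation. As $r_m$ is a simple zero of $Q$, $\sigma^2$ is a holomorphic local coordinate there. We conclude that $\psi$ is holomorphic in $(r,z)$ near every point $(r_m(z),z)$ with $1<z<z_*$.

\emph{Step 2: continuation across $z=1$.} Take a small closed disk $\Delta$ centered at $z=1$. On it, $\partial_zQ\to-1$ uniformly as $r\to\infty$. Choose a real $r_1$ such that $\operatorname{Re}\partial_zQ<0$ for all $r\ge r_1$ and $z\in\Delta$. Take $r_1$ also larger than $r_{un}(z)$ for all real $z$ in $[0,1]\cup\Delta$.

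Suppose that $Q(r,z)=0$ with $r\ge r_1$ real and $z\in\Delta$. Then $Q(r,\bar z)=0$ as well. Integrating $\partial_zQ$ along the segment from $\bar z$ to $z$ shows that $z=\bar z$. By (S2), $z>1$ and $r=r_m(z)$. So the only singular points of Eq.~(\ref{ode}) in $[r_1,\infty)\times\Delta$ are real turning points.

Since $Q(r,1)>0$ for $r_{un}<r\le r_1$, we can shrink $\Delta$ to a disk $|z-1|\le2\delta$ on which $Q(r_1,z)\ne0$ and the data $\psi(r_1,z)$, $\psi'(r_1,z)$ are holomorphic. We continue this solution along the real axis. At regular points it depends holomorphically on $z$, and by Step~1 it passes holomorphically through the turning points. Hence $\psi(r,z)$ is holomorphic in $|z-1|<2\delta$ for \emph{every} real $r\ge r_1$.

\emph{Step 3: a uniform growth bound.} By (S3) there is $r_2>r_1$ such that $|Q|\ge\delta/2$ for $r\in\Sigma(r_2)$ and $|z-1|=\delta$. For these $z$, Eq.~(\ref{ode}) divided by $Q$ has bounded holomorphic coefficients and source in the sector. So $\psi$ extends to the sector, and Gronwall's inequality along rays from $r_2$ gives
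\begin{equation}
|\psi|+|\psi'|\le C_0\,e^{\gamma|r|},
\label{growth}
\end{equation}
with $C_0$ and $\gamma$ independent of $z$ on the circle. By Step~2, for real $r\ge r_2$ and $|z-1|\le\delta/2$,
\begin{equation}
\psi(r,z)=\frac1{2\pi i}\oint_{|\zeta-1|=\delta}\frac{\psi(r,\zeta)}{\zeta-z}\,d\zeta .
\end{equation}
The right-hand side extends $\psi(\cdot,z)$ holomorphically to $\Sigma(r_2)$. By the identity theorem the extension solves Eq.~(\ref{ode}). It obeys Eq.~(\ref{growth}) with $2C_0$ in place of $C_0$ and with the \emph{same} exponent $\gamma$, for all $|z-1|\le\delta/2$.

\emph{Step 4: slowly escaping orbits.} For $0<z\le1$, put $\sigma=0$ at $r_1$ and define
\begin{equation}
\mathcal A_\pm(z)=\int_{r_{un}}^\infty e^{\pm i\omega\sigma}\,W'\,dr=\lim_{r\to+\infty}\Phi_\pm .
\label{A}
\end{equation}
Fix a real $z\in(1-\delta/2,1)$. In a sufficiently distant sector $\Sigma(r_3)$, the function $\sigma(r)$ is holomorphic and $\sigma'=Q^{-1/2}$ has real part at least $1/(2\sqrt{1-z})$. Since $\sigma$ is real on the real axis, integration along vertical segments gives
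\begin{equation}
|e^{i\omega\sigma}|\le\exp\Big(-\frac{\omega\operatorname{Im}r}{2\sqrt{1-z}}\Big)
\qquad\text{for }\operatorname{Im}r\ge0 .
\label{decay}
\end{equation}
By Eq.~(\ref{Phi}) and $W'=O(|r|^{-3})$, the change of $\Phi_+$ along such a segment is $O(|r|^{-2})$. Therefore $\Phi_+$ also tends to $\mathcal A_+$ along the upper edge $r=r_3+te^{i\alpha}$. On that edge, Eqs.~(\ref{growth}) and (\ref{decay}) give
\begin{equation}
|\Phi_+|\le\text{const}\times\exp\Big[\Big(\gamma-\frac{\omega\sin\alpha}{2\sqrt{1-z}}\Big)t\Big].
\end{equation}
As $z\uparrow1$ we have $\omega\to n\Omega>0$, while $\gamma$ is fixed. The exponent is thus negative, and $\mathcal A_+(z)=0$, for all $z<1$ close enough to $1$. The lower edge gives $\mathcal A_-(z)=0$ in the same way.

\emph{Step 5: all escaping orbits.} The functions $\mathcal A_\pm$ are analytic on $(0,1)$. To see this near a point $z_0$, take $r_3$ large and deform the contour as in Step~4:
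\begin{equation}
\mathcal A_\pm=\Phi_\pm(r_3,z)+\int_{r_3}^{\,r_3+\infty e^{\pm i\alpha}}e^{\pm i\omega\sigma}\,W'\,dr .
\end{equation}
The first term is analytic in $z$ by Step~1. For complex $z$ near $z_0$, the argument of $\omega Q^{-1/2}$ stays within $\alpha/2$ of zero on both rays. So $|e^{\pm i\omega\sigma}|$ decreases along the corresponding ray, and the integral converges uniformly to a holomorphic function of $z$. With Step~4, this gives $\mathcal A_\pm\equiv0$ on $(0,1)$.

\emph{Step 6: the null limit.} Let $W_{un}=W(r_{un},z)$. Integration by parts in Eq.~(\ref{A}) yields
\begin{equation}
0=\mathcal A_\pm=-W_{un}\mp i\omega I_\pm,\qquad
I_\pm=\int_{-\infty}^0e^{\pm i\omega\sigma}(W-W_{un})\,d\sigma+\int_0^\infty e^{\pm i\omega\sigma}\,W\,d\sigma .
\end{equation}
Hence $W_{un}=-i\omega I_+$ and $I_++I_-=0$.

By (S1)--(S3) there is $c_0>0$ such that, for all $0\le z\le1/2$, we have $\sqrt Q\ge c_0(r-r_{un})$ on $[r_{un},r_1]$ and $\sqrt Q\ge c_0$ on $[r_1,\infty)$. The two integrands in $I_\pm$ are therefore bounded by constant multiples of $e^{c_0\sigma}$ and $(1+\sigma)^{-2}$, uniformly in $z$. Now let $z\to0$, so that $\omega\to0$. By dominated convergence, $I_+$ and $I_-$ tend to the same finite limit $I_0$. The first relation gives $W(r_{ph},0)=0$, and the second gives $I_0=0$. These are Eqs.~(\ref{null}).
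\end{proof}

\subsection{Arbitrary ambient matter}

For a geodesic of the metric (\ref{metric}), Einstein's equations and $k^\mu k_\mu=-z$ give
\begin{equation}
R^{\mu\nu}k_\mu k_\nu=zA+B+b^2C,
\label{ABC}
\end{equation}
where
\begin{equation}
A=4\pi(2P_t-P_r-\rho),\qquad B=\frac{8\pi(\rho+P_r)}{f},\qquad C=\frac{8\pi(P_t-P_r)}{r^2}.
\end{equation}
As a check, a Reissner--Nordstr\"om black hole of charge $q$ has $R_{\mu\nu}u^\mu u^\nu=q^2/r^4+2q^2\ell^2/r^6$. Two thirds of its radial derivative is the Melnikov kernel in Eq.~(A9) of \cite{RMV}.

On the light ray $z=0$, Eq.~(\ref{ABC}) becomes
\begin{equation}
R^{\mu\nu}k_\mu k_\nu=\frac{8\pi}{f}\left[(1-\beta)(\rho+P_r)+\beta(\rho+P_t)\right],\qquad\beta=\frac{b^2f}{r^2}.
\label{Rkk}
\end{equation}
Here $0<\beta<1$ for $r>r_{ph}$, because $1-\beta=fD>0$. This single ray therefore tests both null energy inequalities at every radius outside the photon sphere. We can now prove the main result.

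\begin{theorem}
\label{main}
Let the metric (\ref{metric}) satisfy {\rm(H1)--(H3)}, and suppose that it is not Schwarzschild. Consider any smooth periodic pulsation, of any period, for which $j_m+j_s$ is not constant. Then the homoclinic orbit labeled by $z$ becomes chaotic for every $z\in(1,z_*)$ outside a set with no accumulation point in $(1,z_*)$. For a sinusoidal pulsation the homoclinic intersections are transverse.
\end{theorem}

\begin{proof}
Choose $n\ge1$ with $\hat\jmath_m+\hat\jmath_s\ne0$. It suffices to show that the zeros of $K$ do not accumulate in $(1,z_*)$. If they did, the Proposition and Eq.~(\ref{W}) would give $\int R^{\mu\nu}k_\mu k_\nu\,d\sigma=0$ along the light ray. By Eq.~(\ref{Rkk}) and (H3), this forces $P_r=P_t=-\rho$ for $r>r_{ph}$. Then $R_{\mu\nu}=\Lambda g_{\mu\nu}$ there. The Bianchi identity makes $\Lambda$ constant, and the decay of the curvature makes it zero. By analyticity the whole exterior is vacuum, so the metric is Schwarzschild.
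\end{proof}

In Schwarzschild spacetime Eq.~(\ref{Uquad}) vanishes and the motion is geodesic. Within the class (H1)--(H3), the presence of matter is thus necessary and sufficient for chaos at quadrupole order.

The zeros of $K$ can be infinite in number. Take $j_s$ constant, so that $W$ is real up to a constant factor, which we drop. For $z>1$, define $\mathcal A_+(z)$ by the integral in Eq.~(\ref{A}) with upper limit $r_m$. Let $T$ be the lapse of $\sigma$ from $r_1$ to $r_m$. Then $K=2i\operatorname{Im}(e^{-i\omega T}\mathcal A_+)$. As $z\downarrow1$, $T\to\infty$, while $\mathcal A_+(z)\to\mathcal A_+(1)$ by dominated convergence. Whenever $\mathcal A_+(1)\ne0$, the zeros of $K$ therefore accumulate at the end point $z=1$.

\subsection{Smooth matter distributions}

For generic frequencies, (H1)--(H3) can be dropped altogether.

\begin{theorem}
\label{smooth}
Let $f$ and $g$ be smooth and positive. Let $I$ be an interval of radii of unstable timelike circular orbits ($z>0$, $b^2>0$, $z'>0$), each with an outer homoclinic orbit. Let $j_s$ be constant and $j_m=\epsilon\,j(\Omega\tau)$, with $j$ smooth, $2\pi$-periodic and not constant. Consider those homoclinic orbits that meet a point where $R_{\mu\nu}$ is not proportional to $g_{\mu\nu}$. With at most two exceptions, each of them becomes chaotic for all $\Omega>0$ outside a set that is finite in every bounded interval.
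\end{theorem}

\begin{proof}
Choose a harmonic that is present in $j$. Suppose that $zA+B+b^2C$ is not constant on a given orbit. Then Eq.~(\ref{K}) is the Fourier transform of a nonzero, exponentially decaying function. It is analytic in $\omega$ in a strip around the real axis and does not vanish identically, which gives the conclusion for that orbit.

It remains to rule out three orbits $s_1<s_2<s_3$, among those considered, on each of which $zA+B+b^2C$ is constant. From Eqs.~(\ref{circ}) and (\ref{D}),
\begin{equation}
\partial_sD(r;s)=z'(s)\left(s^2/r^2-1\right)<0\qquad\text{for }s<r .
\end{equation}
Together with $D(r;r)=0$, this shows that the first two orbits cover the radial range $I_3$ of the third. Hence
\begin{equation}
z(s_i)A'+B'+b^2(s_i)C'=0\quad\text{on }I_3,\qquad i=1,2,3 .
\end{equation}
The slope $db^2/dz=-s^2$ is strictly monotonic, so the three points $(z(s_i),b^2(s_i))$ are not collinear. Therefore $A$, $B$ and $C$ are constant on $I_3$.

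Now insert $8\pi P_r=A+fB/2-r^2C$ in the conservation law $P_r'=-(\rho+P_r)f'/(2f)+2(P_t-P_r)/r$. The result is
\begin{equation}
A'+\tfrac12fB'-r^2C'+f'B-4rC=0 ,
\end{equation}
so $f'B=4rC$ on $I_3$. If $B\ne0$, then $f=f_0+f_1r^2$ with constants $f_0$ and $f_1$. Equation~(\ref{circ}) gives $z=f_0/f^2$ and $b^2=f_1r^4/f^2$. Both constants must be positive, and so $z'(s_3)<0$, contrary to the instability of the orbit. Thus $B=C=0$. This means that $R_{\mu\nu}$ is proportional to $g_{\mu\nu}$ on $I_3$, which was excluded.
\end{proof}

\subsection{Rotating black holes}

The Proposition does not use spherical symmetry. Consider a Kerr black hole of unit mass and spin $\chi$, where $|\chi|<1$ and $\chi<0$ describes retrograde orbits. The Appendix verifies (S1) and (S2) for this metric and for small deformations of it. Along its equatorial geodesics the tidal tensor has eigenvalues $(-2-3Y,\,1+3Y,\,1)/r^3$, where $Y=(b-\chi)^2/(zr^2)$ \cite{Marck}. The equatorial Kretschmann scalar is $8(\mathcal E^2-\mathcal B^2)=48/r^6$. Equation~(\ref{Uhex}) then gives
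\begin{equation}
U_n=\frac{6\hat c_E}{r^6}+\frac{18(\hat c_E+\hat c_B)}{r^6}\,Y(1+Y).
\label{Ukerr}
\end{equation}

\begin{theorem}
\label{rot}
The conclusion of Theorem~\ref{main} holds for equatorial orbits, and for pulsations of any period, in each of the following cases.
\begin{itemize}
\item[(a)] The body has the quadrupole coupling (\ref{Uquad}) and $j_m+j_s$ is not constant. The spacetime has the symmetries of Sec.~\ref{point} and satisfies {\rm(S1)--(S3)}. On the light ray $z=0$, $R^{\mu\nu}k_\mu k_\nu$ is nonnegative and not identically zero.
\item[(b)] The spacetime is Kerr with $|\chi|<1$. The body has the hexadecapole coupling (\ref{Uhex}), and $c_E$ and $c_B$ are not both constant. This holds in particular when $8J_m-21J_s$ is not constant.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a), choose $n\ge1$ with $\hat\jmath_m+\hat\jmath_s\neq0$. Then the second of Eqs.~(\ref{null}) fails.

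In case (b), choose $n\ge1$ with $(\hat c_E,\hat c_B)\ne(0,0)$. If $\hat c_E+\hat c_B\ne0$, take $W=z^2U_n$, so that
\begin{equation}
W(r,0)=18(\hat c_E+\hat c_B)(b-\chi)^4/r^{10}.
\end{equation}
Otherwise take $W=U_n=6\hat c_E/r^6$. Both choices satisfy (S3). Since $b\ne\chi$ by Eq.~(\ref{kerrcirc}), both have $W(r_{ph},0)\ne0$, and the first of Eqs.~(\ref{null}) fails.

In either case the Proposition shows that the zeros of $K$ do not accumulate in $(1,z_*)$.
\end{proof}

The model of \cite{AMV2} is the special case of (b) with $\chi=0$, $J_s=0$ and sinusoidal $J_m$.

\section{Astrophysical implications}
\label{astro}

The period and the waveform of a variable star are set by its interior, and are unrelated to the black hole that it orbits. Theorem~\ref{main} shows that no relation between them is needed for chaotic orbits to exist. In particular, the zeros of the Melnikov amplitude seen in \cite{AMV1} do not single out stars whose motion is regular. A frequency at which the amplitude vanishes on one homoclinic orbit splits all the other sufficiently close ones. Theorem~\ref{rot} shows that the spin of the black hole does not remove the effect.

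The size of the effect is a separate matter, on which we offer only dimensional estimates. Consider a star of radius $R_*$ with fractional pulsation amplitude $\delta_*$, pulsating near the orbital frequency. Equation~(\ref{Uquad}) suggests a relative splitting of order $\delta_*\rho R_*^2$ in the rest mass, and Eq.~(\ref{Uhex}) suggests one of order $\delta_*(R_*/M_{\rm BH})^4$. Both are very small for a small body in a dilute halo. Moreover, $K$ tends to zero at high frequency on any fixed orbit.

The theorems give no lower bound on the measure of the chaotic set, and they are compatible with the eventual plunge of typical nearby orbits \cite{MRV}. They concern a test body with prescribed moments, without radiation reaction or tidal deformation. We therefore draw no conclusion about observability.

\section{Conclusion}
\label{concl}

We have proved the conjecture of \cite{AMV1}, that any ambient matter makes a pulsating sphere chaotic, for the black holes described by (H1)--(H3). The result holds for every period and every waveform. For smooth spherical metrics without an energy condition it holds for generic periods, with at most two exceptional orbits among those of a family that cross matter. The vacuum effect found in \cite{AMV2} extends to every period and to all subextremal Kerr black holes.

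The Proposition replaces an oscillatory integral by a condition on a single light ray, and that condition does not involve the frequency. It applies to any periodic perturbation of the form (\ref{fourier}) that satisfies (S3). We have not determined what happens on the exceptional orbits, where higher orders in $\epsilon$ are needed, and we have not treated inclined orbits around rotating black holes.

\appendix
\section{VERIFICATION OF THE HYPOTHESES}

\subsection{The Hernquist metric}

Consider Eq.~(\ref{KZ}) and put $d=a-2M>0$. Condition (H1) and the inequality $f'>0$ are immediate for $r>r_0$. In partial fractions,
\begin{equation}
\frac1f=1+\frac{c_1}{r-r_0}+\frac{c_2}{r+d},\qquad
c_1=\frac{r_0(a+r_0)}{d+r_0},\qquad c_2=\frac{2Md}{d+r_0}.
\end{equation}
Since $z=1/f+(r/2)(1/f)'$, we obtain
\begin{equation}
2(r-r_0)^3z'=c_1(3r_0-r)-c_2(r+3d)\Big(\frac{r-r_0}{r+d}\Big)^3 .
\end{equation}
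The right-hand side decreases strictly from a positive value to $-\infty$. So $z$ rises from $-\infty$ at $r_0$ to a single maximum, and then falls to $1$. This proves (H2).

For (H3), put $h=1/(fg)$ and $N=r^2f'/2-rf=-rf^2z$. For any metric (\ref{metric}), Einstein's equations give
\begin{equation}
8\pi(\rho+P_r)=-\frac{fh'}{r},\qquad 8\pi r^2(\rho+P_t)=1+hN'+\tfrac12h'N .
\end{equation}
In the present case,
\begin{equation}
h=1+\frac{2Ma}{(r+a)(r+d)},\qquad N'=-1+\frac{2M(a+r_0)(2r+a)}{(r+a)^3}.
\end{equation}
Thus $h'<0$, so $\rho+P_r>0$. For $r\ge r_{ph}$ we have $N\le0$, and hence $h'N\ge0$. Finally,
\begin{equation}
1+hN'=2Mh\left[\frac{(a+r_0)(2r+a)}{(r+a)^3}-\frac{a}{(r+a)^2-2Mr}\right]>0,
\end{equation}
because $(2r+a)[(r+a)^2-2Mr]-(r+a)^3=r[r^2+d(2r+a)]>0$. This proves (H3).

\subsection{Einstein clusters}

Let $P_r=0$ and $1/g=1-2\mu/r$, with $\mu$ analytic and $\mu(r_0)=r_0/2$. Suppose that, for $r\ge r_0$,
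\begin{equation}
0\le\mu'<\tfrac1{12},\qquad(r^3\mu')'\ge0 .
\label{cluster}
\end{equation}
Suppose also that $\mu$ is holomorphic and $O(|r|^\kappa)$ in a sector, for some $\kappa<1$. Einstein's equations read
\begin{equation}
\frac{f'}f=\frac{2\mu}{r(r-2\mu)},\qquad\rho=\frac{\mu'}{4\pi r^2},\qquad P_t=\frac{\mu\rho}{2(r-2\mu)} .
\end{equation}
With $f(\infty)=1$, they give (H1), (H3) and $f'>0$. They also give
\begin{equation}
z=\frac{r-3\mu}{f\,(r-2\mu)},\qquad z'=-\frac{\Theta}{rf\,(r-2\mu)^2},\qquad\Theta=r^2\mu'+r\mu-6\mu^2 .
\end{equation}
The increasing function $r-3\mu$ has a single zero $r_{ph}$, where $\Theta=3\mu^2(3\mu'-1)<0$. Moreover,
\begin{equation}
\Theta'=(r^3\mu')'/r+\mu(1-12\mu')>0,
\end{equation}
and $\Theta>0$ for large $r$. This proves (H2).

The solution of \cite{Cardoso} has $\mu=r_0/2+M(r-r_0)^2/(r+a)^2$. Here $r^3\mu'$ is increasing and $\max\mu'=8M/[27(a+r_0)]$, so Eq.~(\ref{cluster}) holds when $a+r_0>32M/9$. The Navarro--Frenk--White type profile $\mu'=M(r-r_0)/(r+a)^2$ has $\mu=O(\ln|r|)$, and it satisfies Eq.~(\ref{cluster}) when $a+r_0>3M$.

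\subsection{Kerr spacetime and its deformations}

Put $y=r_{un}^{-1/2}$, $\Gamma=1-2y^2+\chi y^3$ and $\Pi=1-6y^2+8\chi y^3-3\chi^2y^4$. The circular orbits of \cite{BPT} have
\begin{equation}
z=\frac{1-3y^2+2\chi y^3}{\Gamma^2},\qquad b-\chi=\frac{1-\chi y}{y\,\Gamma},\qquad\frac{dz}{dy}=\frac{2y\,\Pi}{\Gamma^3}.
\label{kerrcirc}
\end{equation}
For $r_{ph}\le r_{un}<r_{isco}$ we have $y<1$, $1-3y^2+2\chi y^3\ge0$ and $\Pi<0$ \cite{BPT}. It follows that $\Gamma\ge y^2(1-\chi y)>0$ and $b\ne\chi$, and that $r_{un}$ and $b$ are analytic functions of $z\in[0,z_*)$.

The function $Q$ is a cubic in $1/r$, with constant term $1-z$ and leading coefficient $2(b-\chi)^2$. It has a double root at $r_{un}$, so it factors as (compare \cite{LP})
\begin{equation}
Q=\Big(1-\frac{r_{un}}r\Big)^2\Big(1-z+\frac{2y^4(b-\chi)^2}{r}\Big).
\end{equation}
The last factor decreases in $r$ and equals $-y^2\Pi/\Gamma^2>0$ at $r_{un}$. This gives (S1) and (S2). That value vanishes for the innermost stable orbit, which shows that $z_*>1$.

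Now deform the metric, keeping the symmetries of Sec.~\ref{point}. Suppose that the equatorial components of $g^{\mu\nu}$ are analytic in $x=1/r$ on an interval $[0,x_0]$, where $1/x_0$ lies between the Kerr horizon and $r_{ph}$. Suppose also that they keep their values at $x=0$ and are sufficiently $C^3$-close to those of Kerr.

Fix $z_1\in(1,z_*)$. At the Kerr circular orbits, $\partial_x^2Q>0$ and
\begin{equation}
\partial_bQ=-2y^3(1-2y^2+\chi^2y^4)/\Gamma\ne0 .
\end{equation}
By the implicit function theorem, the deformed equations $Q=\partial_xQ=0$ have analytic solutions $x_{un}(z)$ and $b(z)$ on $[0,z_1]$. The quotient $Q/(x-x_{un})^2$ is $C^1$-close to its Kerr counterpart. It is therefore increasing in $x$, with nonzero derivative, and positive at $x_{un}$. At $x=0$ it equals $(1-z)/x_{un}^2$. Hence (S1) and (S2) persist, with $z_1$ in place of $z_*$.

\end{document}
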